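\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\SSur}{\mathsf{SS}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\V}{\mathcal V}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Prof}{\mathcal M}
\newcommand{\Face}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Dichotomy for Price Discrimination\\ with a Bayesian Seller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider third-degree price discrimination with $n$ buyer values and a seller whose private cost takes $m$ values. \citet{DLTZ} showed that the achievable (seller surplus, buyer surplus) pairs form a projection of a polytope with $O(mn^3)$ variables, so that linear objectives can be optimized by linear programming. We reduce the size of the polytope to $O(mn)$ and determine for which objectives linear programming is needed. Unless both surpluses have negative weight, the optimum can be computed combinatorially in $O((m+n)\log^2(m+n))$ operations. Each remaining objective with rational weights, such as minimizing social welfare, is equivalent to general linear programming under strongly polynomial reductions. The region has the same asymmetry: its upper boundary has $O(m^2n^2)$ vertices, whereas its lower boundary can have more than $2^{m-3}$ vertices with $n=4m-8$.

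\medskip
\noindent\textsc{JEL Classification:} D42, D82, D83.

\noindent\textsc{Keywords:} Price discrimination, market segmentation, linear programming.
\end{abstract}

\section{Introduction}\label{sec:intro}

A monopolist who can tell groups of buyers apart will quote each group its own price. The way the market is divided into groups, or \emph{segments}, therefore determines the seller surplus $\SSur$ and the buyer surplus $\BS$. When the production cost is known, \citet{BBM} proved that the achievable pairs $(\SSur,\BS)$ fill a triangle. Its corners can be read off from the monopoly profit and the efficient welfare.

An unknown cost creates a trade-off for whoever designs the segments. Suppose a third of the buyers have value $2$ and the rest have value $4$. The cost is $0$ with probability $g$ and $1$ otherwise. Without segmentation, both seller types charge $4$ and buyers get nothing. If the low-value buyers are pooled with a mass $1/3$ of high-value buyers, only the low-cost seller will charge $2$, and buyers get $2g/3$. If they are pooled with a mass $1/6$, both types will charge $2$, and buyers get $1/3$. With many values and many costs, such choices interact, and the region is no longer a triangle.

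\paragraph{What is known for a Bayesian seller.}
\citet{DLTZ} described the region as a projection of a discounted flow polytope with $O(mn^3)$ variables, where $n$ is the number of values and $m$ the number of costs. Solving this linear program maximizes any objective $\alpha\SSur+\beta\BS$. They suggested that the region is too complex for an explicit description of its extreme points. Since an instance consists of only $2(m+n)$ numbers, two questions remain. How fast can one optimize? And how complex can the region be? We show that both answers depend on the signs of $\alpha$ and $\beta$.

\subsection{Results and Techniques}

\paragraph{A smaller polytope.}
We build segments from their highest value downward, one cost at a time. The ability of the unfinished segments to absorb more buyers is summarized by one convex function of the value. Keeping one such function per cost saves a factor of $n^2$.

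\begin{informal}[Informal version of Theorem~\ref{thm:polytope}]
The achievable region is a projection of a polytope with $O(mn)$ variables, constraints and nonzero coefficients.
\end{informal}

\paragraph{Near-linear time.}
When $\beta>0$, the problem is dual to a convex minimization under order constraints. That problem has up to $mn$ breakpoints. All of them lie on one planar diagram of size $O(m)$, apart from one per value, so we can search them without listing them.

\begin{informal}[Informal version of Theorem~\ref{thm:fast}]
Unless $\alpha$ and $\beta$ are both negative, the optimum can be computed in $O((m+n)\log^2(m+n))$ operations. An optimal segmentation can be written out in $O(n^2)$ more. The upper boundary of the region has $O(m^2n^2)$ vertices.
\end{informal}

This covers the buyer-optimal segmentation and the whole Pareto frontier. The time to find the optimum exceeds the input length only by logarithmic factors.

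\paragraph{The remaining objectives.}
It is natural to hope that the rest of the boundary is equally simple. It is not.

\begin{informal}[Informal version of Theorems~\ref{thm:lp} and~\ref{thm:exp}]
For all fixed rational $\alpha,\beta<0$, the problem is equivalent to general linear programming. The lower boundary can have $2^{\Omega(m+n)}$ vertices.
\end{informal}

In particular, no algorithm lists the extreme points in polynomial time, which confirms the suggestion of Deng et al.\ for the lower boundary. The proof chooses the cost distribution so that a large family of segmentations tie for the minimum. In this family the masses of buyers impose linear constraints on the seller's profits. When the costs are close together, these become constraints on the values of polynomials, and such constraints can express any linear program.

The two negative results concern exact optimization. We do not determine the exact worst-case number of vertices, or whether $O(mn)$ is the smallest possible size of the polytope.

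\subsection{Further Related Work}

Apart from \citet{DLTZ}, whose extremal markets we use throughout, the closest work is \citet{BHW}. They segment the market of a monopolist who screens by quality; see also \citet{HS}. A Bayesian seller behaves like such a monopolist with a piecewise linear cost of quality. Bergemann, Heumann and Wang reduce the buyer-optimal problem to maximizing local information rents under a majorization constraint. Their main model is continuous, and they also discuss finite value sets and the Pareto frontier. Our Proposition~\ref{prop:relax} is a finite form of their reduction, and the idea is theirs. The contributions of Section~\ref{sec:fast} are the running time and the vertex bound. \citet{ABMT} treat an unknown cost by minimax regret, and \citet{CDHW} study a designer with partial information about values.

Several of our tools come from elsewhere. Tracking a measure by a convex function that is repeatedly cut by lines resembles the construction of \citet{CW}. The relaxation in Section~\ref{sec:fast} is a nested resource allocation problem \citep{VJM}, and we split its dual by the threshold principle of \citet{HQ}. The exponential lower bound embeds the sawtooth approximation of a parabola \citep{Yarotsky}, in the polyhedral form studied by \citet{BHH} and \citet{BBBHH}.

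\section{Preliminary}\label{sec:prelim}

The values are $\V=\{v_1<\dots<v_n\}\subset(0,\infty)$. The seller has cost $c_j$ with probability $g_j>0$, where $0\le c_1<\dots<c_m$. Write
\[
G_j=g_1+\dots+g_j,\qquad G_0=0,\qquad \Pi(x)=\sum\nolimits_j g_j(x-c_j)^+ .
\]
A \emph{market} is a vector $f\in\R_+^{\V}$, with tail $F(u)=\sum_{v\ge u}f(v)$. For functions on $\V$ we write $\ip ab=\sum_v a(v)b(v)$.

\paragraph{Segmentations and outcomes.}
Fix an aggregate market $f^*>0$. A \emph{segmentation} is a finite family of markets with sum $f^*$. In a segment $f$, type $j$ posts a price $p\in\V\cup\{\infty\}$ that maximizes $(p-c_j)F(p)$, where $\infty$ means no sale. Buyers then get $\sum_v f(v)(v-p)^+$. Ties may be broken in any way, and random tie-breaking amounts to splitting a segment into proportional copies. Summing over segments and averaging over types gives the outcome $(\SSur,\BS)$. The set of outcomes is $\Reg$. Its \emph{upper} (\emph{lower}) boundary consists of the points that maximize (minimize) $\alpha\SSur+\BS$ for some $\alpha\in\R$. Scaling $f^*$ or $g$ scales $\Reg$, so we do not normalize either.

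\paragraph{Extremal markets and profiles.}
Up to scaling and the inclusion of all point masses, the following are the extremal markets of \citet{DLTZ}.

\begin{definition}[Extremal Markets]
A market with support $s_1<\dots<s_k$ is \emph{extremal} if there are indices $j_1\le\dots\le j_{k-1}$ with
\begin{equation}\label{eq:ext}
(s_t-c_{j_t})f(s_t)=(s_{t+1}-s_t)F(s_{t+1})\qquad(t<k).
\end{equation}
We call $s_1$ its \emph{bottom}, $s_k$ its \emph{top}, and $j_t$ the \emph{level} of $s_t$.
\end{definition}

Equation~\eqref{eq:ext} says that type $j_t$ is indifferent between $s_t$ and $s_{t+1}$. It forces $c_{j_t}<s_t$. The \emph{profile} $(\mu,\tau)$ of a segmentation into extremal markets records the total mass $\mu_j(v)$ of value $v$ at level $j$, and the total mass $\tau(v)$ of value $v$ at tops. Let $\Prof$ be the set of these profiles. It does not depend on $g$. For a profile, put
\begin{gather*}
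\SSur=\sum_{j,v}\Pi(c_j)\mu_j(v)+\ip\Pi\tau,\\
\BS^-=\sum_{j,v}G_{j-1}(v-c_j)\mu_j(v),\qquad
\BS^+=\sum_{j,v}G_j(v-c_j)\mu_j(v).
\end{gather*}

\begin{lemma}\label{lem:profile}
A pair $(S,B)$ lies in $\Reg$ if and only if some profile in $\Prof$ has $\SSur=S$ and $\BS^-\le B\le\BS^+$.
\end{lemma}

This combines the decomposition theorem of Deng et al.\ with the usual virtual value accounting. Appendix~\ref{app:prelim} gives a short proof.

\section{A Compact Polytope from Capacity Functions}\label{sec:polytope}

Take an extremal market with total mass $z$, bottom $p$, and all levels at least $j$. If $c_j<v<p$, adding mass $z(p-v)/(v-c_j)$ at $v$ gives another extremal market, in which $v$ has level $j$. We call this \emph{attaching} mass at $(v,j)$. The \emph{capacity} of a finite family of extremal markets is the convex function
\[
C(u)=\sum_{\text{members}} z\,(p-u)^+ .
\]

\begin{lemma}[Attachment]\label{lem:attach}
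Let a family have capacity $C$, and let $v\in\V$ with $v>c_j$. Suppose that every member with bottom above $v$ has all levels at least $j$. If $0<x(v-c_j)\le C(v)$, then total mass $x$ can be attached at $(v,j)$ after splitting at most one member into two proportional copies. This can be done so that the new capacity $C'$ satisfies:
\begin{enumerate}
\item[(i)] $C'(u)=C(u)-x(u-c_j)$ for $u\le v$;
\item[(ii)] for some $p^*\in\V$ above $v$, $C'$ is affine on $[v,p^*]$ and equals $C$ on $[p^*,\infty)$.
\end{enumerate}
\end{lemma}

By (ii), a convex lower bound for $C$ that is still valid at $v$ remains valid to the right of $v$. This is why one convex function per level suffices. Write $M_j(u)=\sum_{v\ge u}\mu_j(v)$, and call a function on $\V$ convex if its linear interpolation is convex.

\begin{theorem}\label{thm:polytope}
Let $\mu,\tau\ge0$ satisfy $\tau+\sum_j\mu_j=f^*$ and $\mu_j(v)=0$ for $v\le c_j$. Put $B_{m+1}(u)=\sum_v\tau(v)(v-u)^+$. Then $(\mu,\tau)\in\Prof$ if and only if there are convex functions $B_1,\dots,B_m:\V\to\R_+$ with
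\begin{equation}\label{eq:lp}
E_j(u):=B_{j+1}(u)-B_j(u)-(u-c_j)M_j(u)\ \ge\ 0\qquad(j\in[m],\ u\in\V).
\end{equation}
Given a solution, at most $mn$ applications of Lemma~\ref{lem:attach} produce a segmentation with this profile. Consequently, $\Reg$ is a projection of a polytope with $O(mn)$ variables, constraints and nonzero coefficients.
\end{theorem}

A segmentation into extremal markets has a \emph{canonical solution} of \eqref{eq:lp}. Delete all points of level below $j$ from every segment. Let $e_j(p)$ be the total mass of the truncated segments with bottom $p$, so that $e_{m+1}=\tau$. The canonical solution is
\begin{equation}\label{eq:canon}
B_j(u)=\sum\nolimits_p e_j(p)(p-u)^+ .
\end{equation}

\section{Optimal Segmentation in Near-Linear Time}\label{sec:fast}

\begin{theorem}\label{thm:fast}
Suppose $\alpha$ and $\beta$ are not both negative. The maximum of $\alpha\SSur+\beta\BS$ over $\Reg$ can be computed with $O((m+n)\log^2(m+n))$ arithmetic operations and comparisons. A further $O(n^2)$ operations list an optimal segmentation with at most $2n$ segments. Moreover, the upper boundary of $\Reg$ has $O(m^2n^2)$ vertices.
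\end{theorem}

The main case is $\beta=1$. Value $v_i$ has the \emph{options} $0$ (being a top) and every level $j$ with $c_j<v_i$. Put $x_{i0}=\tau(v_i)$ and $x_{ij}=\mu_j(v_i)$, and define
\[
h_{i0}=0,\quad w_{i0}=\alpha\Pi(v_i),\qquad
h_{ij}=v_i-c_j,\quad w_{ij}=G_jh_{ij}+\alpha\Pi(c_j).
\]
Let $R_i=\sum_{k\ge i}f^*(v_k)(v_k-v_i)$ and $R_{n+1}=0$. Summing \eqref{eq:lp} over $j$ leads to the relaxation
\begin{equation}\label{eq:relax}
\max_{x\ge0}\ \sum_{i,j}w_{ij}x_{ij}\quad\text{s.t.}\quad
\sum_jx_{ij}=f^*(v_i),\quad \sum_{k\ge i}\sum_jh_{kj}x_{kj}\le R_i\quad(i\in[n]).
\end{equation}
Let $\lambda_i$ be the sum of the multipliers of the first $i$ inequalities, with $\lambda_0=0$. Let $\psi_i(\lambda)=\max_j(w_{ij}-\lambda h_{ij})$, the maximum being over the options of $v_i$. The dual is
\begin{equation}\label{eq:dual}
\min_{0\le\lambda_1\le\dots\le\lambda_n}\ \sum_iD_i(\lambda_i),\qquad
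D_i(\lambda)=f^*(v_i)\psi_i(\lambda)+(R_i-R_{i+1})\lambda .
\end{equation}
Complementary slackness has two parts. First, $x_{ij}>0$ only if option $j$ attains $\psi_i(\lambda_i)$. Second, the $i$th inequality is tight whenever $\lambda_i>\lambda_{i-1}$.

\begin{proposition}[cf.\ \citealp{BHW}]\label{prop:relax}
For every $\alpha\in\R$, each optimal solution of \eqref{eq:relax} lies in $\Prof$ and maximizes $\alpha\SSur+\BS^+$ over $\Prof$.
\end{proposition}

Writing down \eqref{eq:relax} or \eqref{eq:dual} can already take $\Theta(mn)$ time. The next lemma lets us avoid doing so.

\begin{lemma}[Implicit Breakpoints]\label{lem:access}
Let $\alpha<1$ and $N=m+n$. There are sorted lists $L_1,\dots,L_n$, each of length at most $m$, such that $L_i$ contains all breakpoints of $\psi_i$. After $O(N\log N)$ preprocessing, each of the following takes $O(\log N)$ operations: finding an entry of $L_i$ by its rank, locating a number in $L_i$, and finding the options that attain $\psi_i$ just to the left and right of a given point.
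\end{lemma}

The algorithm picks an approximate median $\lambda$ of the remaining breakpoints. The slopes at $\lambda$ split the values into a prefix with $\lambda_i\le\lambda$ and a suffix with $\lambda_i\ge\lambda$, and the two parts are solved recursively. Appendix~\ref{app:fast} has the details.

\section{Universality of the Lower Boundary}\label{sec:hard}

It remains to minimize $\BS+\kappa\SSur$ for $\kappa>0$. The case $\kappa=1$ is social welfare.

\begin{theorem}\label{thm:lp}
Fix a rational $\kappa>0$. Consider the problem of deciding, for a rational instance and a rational $\theta$, whether some outcome has $\BS+\kappa\SSur\le\theta$. This problem is equivalent, under strongly polynomial many-one reductions, to deciding feasibility of arbitrary rational systems of linear inequalities. A system with $d$ variables and $q$ inequalities reduces to an instance with $m+n=O(d(q+d))$. The problem is also $\mathsf P$-complete under $\mathsf{NC}$ reductions.
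\end{theorem}

\begin{theorem}\label{thm:exp}
For every $d\ge3$ there is an instance with $m=d+3$ and $n=4d+4$ whose lower boundary has at least $2^d+1$ vertices.
\end{theorem}

Both theorems follow from one embedding, which we describe next.

\subsection{Polynomial Systems}

\begin{definition}[Polynomial Systems]
The unknowns of a \emph{polynomial system} are the coefficients of real polynomials $p_0,\dots,p_I$ with $\deg p_i<k_i$, where $k_i\ge1$. Its constraints are $K\ge1$ \emph{tests}
\[
(p_0+\dots+p_{i_r})(t_r)\ \bowtie_r\ b_r\qquad(r\in[K]).
\]
Here $\bowtie_r$ is one of $\le,=,\ge$, and $b_r=0$ for equations. The points $t_r$ lie in $[1/3,1/2]$, and the tests are numbered so that $t_1\ge\dots\ge t_K$.
\end{definition}

Given such a system, let $m=2+\sum_ik_i$ and $J_r=k_0+\dots+k_{i_r}$, so that $1\le J_r\le m-2$. Let $\hat c_1=0$ and $\hat c_j=j$ for $j\ge2$. (The uneven first gap is needed only for Theorem~\ref{thm:exp}.) For small $\eps>0$, take the costs and values
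\begin{equation}\label{eq:inst}
\begin{gathered}
c_j=\eps\hat c_j,\qquad u_r=1/t_r+2r\eps,\qquad u_r'=u_r+\eps,\\
\V=\{1<u_1<u_1'<\dots<u_K<u_K'<4\}.
\end{gathered}
\end{equation}
Thus $n=2K+2$. Define
\[
\Omega_r(c)=\frac{u_ru_r'}{(u_r-c)(u_r'-c)},\qquad
P_\eps=\Big\{x\in\R^{m-2}:\ \sum_{j\le J_r}\Omega_r(c_j)x_j\bowtie_r b_r\ \text{ for all }r\Big\}.
\]

\begin{lemma}\label{lem:limit}
After an invertible linear change of variables depending on $\eps$, the coefficients of the system defining $P_\eps$ converge to those of the polynomial system as $\eps\to0$.
\end{lemma}

To pass to such limits we need some robustness. Call a linear system with homogeneous equations \emph{stable} if it has three properties:
\begin{enumerate}
\item[(S1)] its equations are linearly independent;
\item[(S2)] with all right-hand sides set to zero, its only solution is zero;
\item[(S3)] it is infeasible, or some solution satisfies every inequality strictly.
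\end{enumerate}

\begin{lemma}\label{lem:stable}
Sufficiently small perturbations of the left-hand coefficients of a stable system keep it stable and do not change whether it is feasible. If it is feasible, the perturbed solution sets converge to its solution set in Hausdorff distance.
\end{lemma}

\subsection{Polynomial Systems as Optimal Faces}

Write $\Phi_g=\BS^-+\kappa\SSur$. This function of the profile is linear in $g$, so it is defined for every $g\in\R^m$.

\begin{proposition}[Embedding]\label{prop:embed}
Fix $\kappa>0$ and a stable polynomial system. For all sufficiently small $\eps$ there are $g>0$, $f^*>0$ and $\theta$ such that, with the costs and values \eqref{eq:inst}, the following hold.
\begin{enumerate}
\item[(i)] $\Phi_g\ge\theta$ on $\Prof$. The set $\Face=\{(\mu,\tau)\in\Prof:\Phi_g=\theta\}$ is mapped onto $P_\eps$ by an affine map $(\mu,\tau)\mapsto x$. In particular, $\Face$ is empty exactly when $P_\eps$ is.
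\item[(ii)] Every linear function of $x$ agrees on $\Face$, up to an additive constant, with $\Phi_{g'}$ for some $g'\in\R^m$.
\item[(iii)] On $\Face$, the seller surplus is a constant plus a positive multiple of $\sum_{j\le m-2}\sigma_jx_j$, where $\sigma_j\to\sum_{l=2}^{m-1}(l-\hat c_j)^+$ as $\eps\to0$.
\end{enumerate}
\end{proposition}

A profile in $\Face$ comes from $m$ segments. In segment $j$, type $j$ is indifferent between the prices $1$ and $4$, and $x_j$ measures her profit. The buyers of value $u_r$ must fill segments $1,\dots,J_r$, which enforces test $r$.

For Theorem~\ref{thm:lp}, we make a polynomial vanish at $d$ points and use its derivatives there as the variables. The coefficients of a linear inequality then become small displacements of these points. For Theorem~\ref{thm:exp}, we test one polynomial at $d$ different scales around a point, so that each scale sees only two consecutive Taylor coefficients. Both constructions are in Appendix~\ref{app:hard}.

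\begin{thebibliography}{99}\small

\bibitem[Arieli et~al.(2024)]{ABMT}
I.~Arieli, Y.~Babichenko, O.~Madmon, and M.~Tennenholtz. Robust price discrimination. arXiv:2401.16942, 2024.

\bibitem[Beach et~al.(2020)]{BHH}
B.~Beach, R.~Hildebrand, and J.~Huchette. Compact mixed-integer programming relaxations in quadratic optimization. arXiv:2011.08823, 2020.

\bibitem[Beach et~al.(2022)]{BBBHH}
B.~Beach, R.~Burlacu, A.~B\"armann, L.~Hager, and R.~Hildebrand. Enhancements of discretization approaches for non-convex mixed-integer quadratically constraint quadratic programming: Part I. arXiv:2211.00876, 2022.

\bibitem[Bergemann et~al.(2015)]{BBM}
D.~Bergemann, B.~Brooks, and S.~Morris. The limits of price discrimination. \emph{American Economic Review}, 105(3):921--957, 2015.

\bibitem[Bergemann et~al.(2026)]{BHW}
D.~Bergemann, T.~Heumann, and M.~C. Wang. Screening and segmenting: A consumer surplus perspective. \emph{American Economic Review}, 116(10):3768--3801, 2026.

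\bibitem[Chacon and Walsh(1976)]{CW}
R.~V. Chacon and J.~B. Walsh. One-dimensional potential embedding. In \emph{S\'eminaire de Probabilit\'es X}, 1976.

\bibitem[Cummings et~al.(2020)]{CDHW}
R.~Cummings, N.~R. Devanur, Z.~Huang, and X.~Wang. Algorithmic price discrimination. In \emph{SODA}, pages 2432--2451, 2020.

\bibitem[Deng et~al.(2026)]{DLTZ}
Y.~Deng, Y.~Li, W.~Tang, and H.~Zhang. The limits of price discrimination with a Bayesian seller. arXiv:2607.12615, 2026. Abstract in ACM EC'26.

\bibitem[Greenlaw et~al.(1995)]{GHR}
R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo. \emph{Limits to Parallel Computation: P-Completeness Theory}. Oxford University Press, 1995.

\bibitem[Haghpanah and Siegel(2022)]{HS}
N.~Haghpanah and R.~Siegel. The limits of multiproduct price discrimination. \emph{American Economic Review: Insights}, 4(4), 2022.

\bibitem[Hochbaum and Queyranne(2003)]{HQ}
D.~S. Hochbaum and M.~Queyranne. Minimizing a convex cost closure set. \emph{SIAM Journal on Discrete Mathematics}, 16(2), 2003.

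\bibitem[Preparata and Hong(1977)]{PH}
F.~P. Preparata and S.~J. Hong. Convex hulls of finite sets of points in two and three dimensions. \emph{Communications of the ACM}, 20(2), 1977.

\bibitem[Sarnak and Tarjan(1986)]{ST}
N.~Sarnak and R.~E. Tarjan. Planar point location using persistent search trees. \emph{Communications of the ACM}, 29(7), 1986.

\bibitem[Vidal et~al.(2014)]{VJM}
T.~Vidal, P.~Jaillet, and N.~Maculan. A decomposition algorithm for nested resource allocation problems. arXiv:1404.6694, 2014.

\bibitem[Yarotsky(2017)]{Yarotsky}
D.~Yarotsky. Error bounds for approximations with deep ReLU networks. \emph{Neural Networks}, 94, 2017.

\end{thebibliography}

\appendix

\section{Missing Proofs in Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
\textbf{Decomposition.} Fix a price for each type. The markets in which these prices are optimal form a pointed polyhedral cone, and both surpluses are linear on it. Every segment can thus be split along extreme rays of such a cone without changing the outcome. We show that a market $f\ne0$ on an extreme ray is extremal. Let its support be $S=\{s_1<\dots<s_k\}$, with $k\ge2$.

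If $c_j\ge s_k$, the optimal prices of type $j$ depend only on $S$. If $c_j<s_k$, they form a set $Q_j\subseteq S$. These sets are ordered. Indeed, if $j<j'$, $p\in Q_j$ and $p'\in Q_{j'}$, adding the two optimality inequalities gives $F(p)\ge F(p')$, so $p\le p'$.

Join two points of $S$ when they lie in a common $Q_j$. Suppose this graph is disconnected. Multiply $F(s)$ by $1\pm\delta$ for all $s$ in one component. For small $\delta$ this defines two markets with support $S$ that lie in the cone, are not proportional, and average to $f$. This is impossible, so the graph is connected.

For each $t<k$, some $Q_j$ therefore has $\min Q_j\le s_t<s_{t+1}\le\max Q_j$. A point of $S$ strictly between $\min Q_j$ and $\max Q_j$ lies in no other $Q_{j'}$, so by connectivity it lies in $Q_j$. Hence $s_t,s_{t+1}\in Q_j$, which gives \eqref{eq:ext} with $j_t=j$. The levels are nondecreasing because the sets $Q_j$ are ordered.

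\textbf{Surpluses.} In an extremal market put $\varphi_t=c_{j_t}$ for $t<k$ and $\varphi_k=s_k$. This sequence is nondecreasing, and \eqref{eq:ext} telescopes to $s_aF(s_a)=\sum_{t\ge a}\varphi_tf(s_t)$. At price $s_a$, type $j$ earns $\sum_{t\ge a}(\varphi_t-c_j)f(s_t)$ and buyers get $\sum_{t\ge a}(s_t-\varphi_t)f(s_t)$. So type $j$ serves every $t$ with $\varphi_t>c_j$ and no $t$ with $\varphi_t<c_j$. This gives the formula for $\SSur$. Serving none of the points with $\varphi_t=c_j$ gives the least buyer surplus, $\BS^-$, and serving all of them gives the greatest, $\BS^+$. Mixing gives everything in between.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:polytope}}

\begin{proof}[Proof of Lemma~\ref{lem:attach}]
The members with bottom above $v$ can absorb total mass $C(v)/(v-c_j)\ge x$. Use them in increasing order of bottom until mass $x$ is attached, splitting the last one if necessary. Let $p^*$ be the bottom of that last member. Afterwards no bottom lies in $(v,p^*)$, and members with bottom above $p^*$ are unchanged. This proves (ii).

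If a member of mass $z$ and bottom $p$ receives mass $x'$, then $z(p-v)=x'(v-c_j)$. Its contribution at $u\le v$ changes by $(z+x')(v-u)-z(p-u)=-x'(u-c_j)$. Summing proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
\textbf{Necessity.} The functions \eqref{eq:canon} are convex and nonnegative. By additivity it suffices to check \eqref{eq:lp} for one extremal market. Let its truncations at levels $j$ and $j+1$ have masses $z,z'$ and bottoms $p\le p'$. Every support point $s\in[p,p']$ satisfies $(s-c_j)F(s)=(p'-c_j)z'$. There are three cases.
\begin{itemize}
\item If $u\le p$, then $M_j(u)=z-z'$ and $E_j(u)=(p'-c_j)z'-(p-c_j)z=0$.
\item If $p<u\le p'$, let $s$ be the least support point with $s\ge u$. Then $M_j(u)=F(s)-z'$ and $E_j(u)=(s-u)F(s)\ge0$.
\item If $u>p'$, all terms vanish.
\end{itemize}

\textbf{Sufficiency.} Start with the point masses $\tau(v)$, whose capacity is $B_{m+1}$. Process the levels $j=m,\dots,1$. Suppose the current family has all levels above $j$ and has capacity $C\ge B_{j+1}$ on $\V$. Attach $\mu_j(v)$ at $(v,j)$ in decreasing order of $v$. We claim that every step is possible, and that the capacity $C_v$ after step $v$ satisfies
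\[
C_v(u)=C(u)-(u-c_j)M_j(v)\quad(u\le v),\qquad C_v(u)\ge B_j(u)\quad(u\in\V,\ u\ge v).
\]
Assume the claim for the preceding step, if there is one. The current capacity at $v$, less $(v-c_j)\mu_j(v)$, equals
\[
C(v)-(v-c_j)M_j(v)\ge B_j(v)\ge0
\]
by \eqref{eq:lp}. If $\mu_j(v)=0$, the claim follows at once. Otherwise Lemma~\ref{lem:attach} applies, and its part (i) gives the first assertion. The second holds at $v$ by the last display and on $[p^*,\infty)$ by induction. It holds in between because $C_v$ is affine there and $B_j$ is convex. After step $v_1$ the capacity is at least $B_j$ on $\V$, so we can continue with level $j-1$.

\textbf{Size.} Use $\mu$, $\tau$, their tail sums, and the numbers $B_j(u)$ as variables. Tail sums and $B_{m+1}$ obey recurrences with $O(1)$ terms. Each convexity constraint and each constraint \eqref{eq:lp} has $O(1)$ terms. The $n$ mass constraints have $m+1$ terms each. Lemma~\ref{lem:profile} adds two variables and three constraints with $O(mn)$ terms.
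\end{proof}

\section{Missing Proofs in Section~\ref{sec:fast}}\label{app:fast}

\begin{proof}[Proof of Proposition~\ref{prop:relax}]
For $x$ with the right row sums, the slack in the $i$th inequality of \eqref{eq:relax} equals
\begin{equation}\label{eq:slack}
B_{m+1}(v_i)-\sum\nolimits_j(v_i-c_j)M_j(v_i).
\end{equation}
On $\Prof$ this is at least $B_1(v_i)\ge0$. The objective is $\alpha\SSur+\BS^+$. So \eqref{eq:relax} is a relaxation.

Let $x$ and $\lambda$ be optimal. Suppose that $x_{ij},x_{i'j'}>0$ with $i<i'$ and $j>j'\ge1$. Both levels are options for both values. Adding the two inequalities given by complementary slackness yields
\[
(G_j-G_{j'})(v_i-v_{i'})+(c_j-c_{j'})(\lambda_i-\lambda_{i'})\ge0 .
\]
The first term is negative and the second is nonpositive, a contradiction. So higher values use weakly higher levels.

Now start with the point masses $\tau$ and attach the positive entries $x_{ij}$, $j\ge1$, in decreasing order of $i$. The level condition of Lemma~\ref{lem:attach} holds by the previous paragraph. By part (i) of that lemma, the capacity left at $v_i$ once all values from $v_i$ upward are attached is \eqref{eq:slack}, which is nonnegative. So every attachment is possible.
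\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:access}]
Prefix sums give all $G_j$, $\Pi(c_j)$, $\Pi(v_i)$ and $R_i$ in $O(N)$ operations. For every $j\in[m]$ let
\[
\ell_j(v,\lambda)=(v-c_j)(G_j-\lambda)+\alpha\Pi(c_j).
\]
Let $j(i)$ be the number of costs strictly below $v_i$, and let $\bar\lambda_i=(1-\alpha)G_{j(i)}$. If $j(i)=0$, then $\psi_i$ is constant. Otherwise we claim that
\begin{equation}\label{eq:psi}
\psi_i(\lambda)=\max_{j\in[m]}\ell_j(v_i,\lambda)\quad(\lambda\le\bar\lambda_i),\qquad
\psi_i(\lambda)=\alpha\Pi(v_i)\quad(\lambda\ge\bar\lambda_i).
\end{equation}
For $c_j\ne v_i$, let $s$ be the slope of the chord of $\Pi$ between $c_j$ and $v_i$. Then
\[
\ell_j(v_i,\lambda)-\alpha\Pi(v_i)=(v_i-c_j)(G_j-\alpha s-\lambda).
\]
If $c_j<v_i$, then $G_j\le s\le G_{j(i)}$. Hence $G_j-\alpha s\le(1-\alpha)s\le\bar\lambda_i$, with equality for $j=j(i)$. If $c_j>v_i$, all these inequalities reverse. So for $\lambda\ge\bar\lambda_i$, option $0$ is best. For $\lambda\le\bar\lambda_i$, option $j(i)$ gives at least $\alpha\Pi(v_i)$, and every $\ell_j$ with $c_j\ge v_i$ gives at most $\alpha\Pi(v_i)$. This proves \eqref{eq:psi}.

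The functions $\ell_j(v,\lambda)+v\lambda$ are affine in $(v,\lambda)$, with distinct slopes $c_j$ in $\lambda$. Their upper envelope is dual to a convex hull in $\R^3$ and can be computed in $O(m\log m)$ operations \citep{PH}. It divides the plane into at most $m$ closed convex cells with nonempty interior, each of which projects to an interval of $v$.

Sweep $v$ upward. Keep the indices of the cells that meet the sweep line in a balanced search tree ordered by $j$, storing at each node its subtree size and the next index. Each index is inserted and deleted at most once. Path copying preserves all versions of the tree at logarithmic cost per update; see \citet{ST}.

In the version for $v_i$, each stored line $\ell_j(v_i,\cdot)$ touches the envelope, and together they form it. So the crossing points of consecutive lines are nondecreasing and include all breakpoints. Let $L_i$ consist of those crossing points below $\bar\lambda_i$, followed by $\bar\lambda_i$. By \eqref{eq:psi}, each query needs $O(1)$ descents of the tree.
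\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Full revelation maximizes both $\SSur$ and $\SSur+\BS$, and it has $\BS=0$. It is therefore optimal if $\beta\le0\le\alpha$ or $0<\beta\le\alpha$. If $\alpha<0=\beta$, the unsegmented market is optimal. Its profits are found by evaluating the upper envelope of $n$ lines at $m$ points. In the remaining case we scale to $\beta=1$ and $\alpha<1$.

\textbf{Splitting the dual.} A subproblem consists of an interval $A$ of indices and bounds $a\le b$. It asks for a nondecreasing vector in $[a,b]^A$ that minimizes $\sum_{i\in A}D_i(\lambda_i)$. All $D_i$ are nondecreasing beyond $\bar\lambda_n$, so \eqref{eq:dual} reduces to the subproblem with $A=[n]$ and bounds $[0,\bar\lambda_n]$.

Fix $\lambda\in(a,b)$, and let $d_i$ be the right slope of $D_i$ at $\lambda$. Choose a suffix $S$ of $A$, possibly empty, that minimizes $\sum_{i\in S}d_i$. Then every prefix of $S$ has sum at most $0$, and every suffix of $A\setminus S$ has sum at least $0$. In an optimal solution, replace $\lambda_i$ by $\max(\lambda_i,\lambda)$ on $S$ and by $\min(\lambda_i,\lambda)$ elsewhere. The result is feasible. By convexity, the objective increases by at most
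\[
\sum_{i\in S}d_i(\lambda-\lambda_i)^+-\sum_{i\in A\setminus S}d_i(\lambda_i-\lambda)^+ .
\]
The weights are nonincreasing in the first sum and nondecreasing in the second, so summation by parts shows that this is at most $0$. We may thus solve $A\setminus S$ on $[a,\lambda]$ and $S$ on $[\lambda,b]$ separately.

\textbf{Choosing the pivot.} Call an entry of $L_i$, $i\in A$, \emph{live} if it lies in $(a,b)$. If nothing is live, the objective is affine. An optimum then has the form $(a,\dots,a,b,\dots,b)$ and is found by a scan. Otherwise take the median live entry of each list that has live entries, weighted by their number. Let $\lambda$ be the weighted median of these medians. At least a quarter of the live entries are at least $\lambda$, and at least a quarter are at most $\lambda$. Each of the two new subproblems thus has at most three quarters as many live entries.

The recursion has depth $O(\log N)$, where $N=m+n$. By Lemma~\ref{lem:access}, a subproblem costs $O(|A|\log N)$. The index sets at one depth are disjoint, so the total is $O(N\log^2N)$.

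\textbf{Recovering a segmentation.} Let $h_i^-\le h_i^+$ be the extreme values of $h_{ij}$ among the options attaining $\psi_i(\lambda_i)$. Lemma~\ref{lem:access} finds these two options. We seek $H_i\in[f^*(v_i)h_i^-,f^*(v_i)h_i^+]$ with $\sum_{k\ge i}H_k\le R_i$, and with equality whenever $\lambda_i>\lambda_{i-1}$. Such numbers exist by strong duality. The values of $\sum_{k\ge i}H_k$ allowed by the conditions for $i,\dots,n$ form an interval. One backward pass computes these intervals, and one forward pass chooses the $H_i$.

Mixing the two extreme options of each value to match $H_i$ gives an optimal $x$ with at most $2n$ positive entries. In the proof of Proposition~\ref{prop:relax}, each positive entry creates at most one new segment and takes $O(n)$ operations. Every type posts its lowest optimal price.

\textbf{Counting vertices.} Now let $\alpha$ range over $\R$. For each $i$, the functions $(\alpha,\lambda)\mapsto w_{ij}-\lambda h_{ij}$ are at most $m+1$ affine functions with distinct slopes in $\lambda$. The planar diagram of their maximum has $O(m)$ edges, none parallel to the $\lambda$-axis. Overlay these $n$ diagrams and the line $\lambda=0$. The overlay has $O(m^2n^2)$ vertices, and we cut the $\alpha$-axis at their coordinates.

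Let $\alpha$ and $\alpha'$ lie in the same open interval. The lines $\{\alpha\}\times\R$ and $\{\alpha'\}\times\R$ meet the same cells in the same order. So some increasing bijection between them fixes $\lambda=0$ and preserves every set of maximizing options. It preserves complementary slackness, so an optimal $x$ for $\alpha$ is optimal for $\alpha'$. Each vertex of the upper boundary is the unique optimum for an open set of $\alpha$. Hence there are no more vertices than intervals.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:hard}}\label{app:hard}

Square brackets denote divided differences.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Divide $[m-2]$ into consecutive blocks of sizes $k_0,\dots,k_I$, and let block $i$ be $\{a+1,\dots,a+k_i\}$. For $0\le s<k_i$ put
\[
\tilde x_s=\sum_{j\text{ in block }i}x_j\prod_{l=1}^{s}(c_j-c_{a+l}).
\]
This change of variables is triangular with nonzero diagonal. For any function $\Omega$, Newton's interpolation formula gives
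\begin{equation}\label{eq:newton}
\sum_{j\text{ in block }i}x_j\Omega(c_j)=\sum_{s<k_i}\tilde x_s\,\Omega[c_{a+1},\dots,c_{a+s+1}].
\end{equation}
As $\eps\to0$, all costs tend to $0$, and $\Omega_r(c)\to(1-t_rc)^{-2}$ with all derivatives near $c=0$. So the divided difference of $\Omega_r$ of order $s$ tends to $(s+1)t_r^s$. Take $p_i(t)=\sum_s(s+1)\tilde x_st^s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
By (S1) we can solve the equations for a fixed set of variables, continuously in the coefficients. So assume there are only inequalities. By compactness of the unit sphere, (S2) persists and the nearby solution sets are uniformly bounded. Limits of solutions of perturbed systems are solutions, so infeasibility persists. In the feasible case, strict solutions are dense in the solution set, and each remains a strict solution under small perturbations. The claims follow.
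\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Put $u_0'=1$ and $\Delta_r=u_r-u_{r-1}'>0$. For $l\in[m-1]$ let $\rho_{rl}=1$ if $l<J_r$ and $\rho_{rl}=0$ if $l>J_r$. Let $\rho_{rJ_r}$ be $1$, $1/2$ or $0$ according as $\bowtie_r$ is $\le$, $=$ or $\ge$.

\medskip\noindent\textbf{Step 1: an identity.}
In this step $g\in\R^m$ and $\chi\in\R$ are arbitrary. Let $a_j(v)=G_{j-1}(v-c_j)+\kappa\Pi(c_j)$, so that $\Phi_g=\sum_j\ip{a_j}{\mu_j}+\kappa\ip\Pi\tau$. Define multipliers
\begin{align*}
\nu_j(1)&=\chi+a_m(1)-a_j(1), &
\nu_j(u_r)&=\Delta_r\sum_{l=j}^{m-1}\rho_{rl}g_l,\\
\nu_j(4)&=0, &
\nu_j(u_r')&=\sum_{l=j}^{m-1}\big(\Delta_r(1-\rho_{rl})+\eps\big)g_l
\end{align*}
for $r\in[K]$. Put $W_0=0$ and
\[
W_j(p)=\sum_{u\in\V}\frac{\nu_j(u)}{u-c_j}(p-u)^+ .
\]
Define $y$ on $\V$ by
\begin{gather*}
y(u_r')=\chi+a_m(u_r')\quad(0\le r\le K),\qquad y(4)=\kappa\Pi(4)-W_m(4),\\
y(u_r)=y(u_{r-1}')+\Delta_r\sum\nolimits_{l<m}\rho_{rl}g_l .
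\end{gather*}
Finally let $Y_j(u_r)=\Delta_r\sum_{l<j}(1-\rho_{rl})g_l$, and let $Y_j=0$ at the other values.

The function $a_j$ has slope $G_{j-1}$, and $\nu_j(u_r)+\nu_j(u_r')=(u_r'-u_{r-1}')(G_{m-1}-G_{j-1})$. Induction along $\V$ therefore gives
\begin{equation}\label{eq:ay}
a_j(v)+\sum_{u\le v}\nu_j(u)=y(v)+Y_j(v)\qquad(v<4).
\end{equation}
Take any segmentation into extremal markets, with its canonical solution \eqref{eq:canon}. By the definition of $E_j$,
\[
\sum_v\mu_j(v)\sum_{u\le v}\nu_j(u)=\sum_u\nu_j(u)M_j(u)
=\ip{W_j}{e_{j+1}-e_j}-\sum_u\frac{\nu_j(u)E_j(u)}{u-c_j}.
\]
We have $\mu_j(4)=0$, since the largest value is always a top. Multiply \eqref{eq:ay} by $\mu_j(v)$, sum over $j$ and $v$, and use $\sum_j\mu_j=f^*-\tau$ and $e_{m+1}=\tau$. This yields
\begin{equation}\label{eq:id}
\begin{split}
\Phi_g-\ip y{f^*}={}&\sum_j\ip{Y_j}{\mu_j}+\sum_{j,u}\frac{\nu_j(u)E_j(u)}{u-c_j}\\
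&+\sum_{j=1}^m\ip{W_j-W_{j-1}}{e_j}+\ip{\kappa\Pi-W_m-y}{\tau}.
\end{split}
\end{equation}

\noindent\textbf{Step 2: the cost distribution.}
Take $\chi=1$, $g_m=2/\kappa$, and $g_j=\eps\hat g_j$ for $j<m$. We choose $\hat g$ to solve the $m-1$ linear equations
\begin{equation}\label{eq:tie}
W_{j+1}(4)=W_j(4)\qquad(j<m).
\end{equation}
To analyze them, write
\[
\frac{\nu_{j+1}(u)}{u-c_{j+1}}-\frac{\nu_j(u)}{u-c_j}
=\frac{\nu_{j+1}(u)(c_{j+1}-c_j)}{(u-c_j)(u-c_{j+1})}-\frac{\nu_j(u)-\nu_{j+1}(u)}{u-c_j}.
\]
For bounded $\hat g$ we have $\nu_{j+1}(1)=1+O(\eps)$ and $\nu_j(1)-\nu_{j+1}(1)=\eps\hat g_j+O(\eps^2)$. At $u_r$ and $u_r'$ all multipliers are $O(\eps)$, and the two differences $\nu_j-\nu_{j+1}$ add up to $(\Delta_r+\eps)\eps\hat g_j$. Hence, uniformly in $p\in[1,4]$,
\begin{equation}\label{eq:W}
\frac{W_{j+1}(p)-W_j(p)}{\eps}\ \longrightarrow\ (\hat c_{j+1}-\hat c_j)(p-1)-\hat g_j\Gamma(p),
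\end{equation}
where
\[
\Gamma(p)=p-1+\sum_r\bar\Delta_r\,t_r\,(p-1/t_r)^+,\qquad \bar\Delta_r=\lim_{\eps\to0}\Delta_r .
\]
After division by $\eps$, the system \eqref{eq:tie} thus tends to a nonsingular diagonal system. For small $\eps$ it has a unique solution, and
\begin{equation}\label{eq:ghat}
\hat g_j\to3(\hat c_{j+1}-\hat c_j)/\Gamma(4)>0 .
\end{equation}
The function $\Gamma$ is convex and vanishes at $1$. It is not affine on $[1,4]$, because $\bar\Delta_1\ge1$. So $\Gamma(p)<(p-1)\Gamma(4)/3$ on $(1,4)$. The points $u_r,u_r'$ converge to points of $[2,3]$. By \eqref{eq:W} and \eqref{eq:ghat}, $W_{j+1}>W_j$ at all of them for small $\eps$. At $1$ and $4$ we have equality.

For small $\eps$ we also have $\nu_j,Y_j\ge0$, $\nu_j(1)>0$, and $W_1(p)>0$ for $p>1$. For $v<4$,
\[
\kappa\Pi(v)-W_m(v)-y(v)=2v-(v-1)-1+O(\eps)>0,
\]
and this expression is $0$ at $v=4$. Every term on the right of \eqref{eq:id} is therefore nonnegative. So $\Phi_g\ge\theta:=\ip y{f^*}$ on $\Prof$, whatever $f^*$ is. Reading off the positive coefficients, equality holds exactly when:
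\begin{enumerate}
\item[(a)] $\tau$ is supported on $\{4\}$, $e_1$ on $\{1\}$, and every $e_j$ on $\{1,4\}$;
\item[(b)] $E_j(1)=0$ for all $j$, and $E_j(u_r')=0$ for $j<m$;
\item[(c)] $E_j(u_r)=0$ for $j<J_r$, and also for $j=J_r$ unless $\bowtie_r$ is $\ge$;
\item[(d)] $\mu_j(u_r)=0$ for $j>J_r+1$, and also for $j=J_r+1$ unless $\bowtie_r$ is $\le$.
\end{enumerate}

\noindent\textbf{Step 3: the aggregate market.}
For $S\subseteq\V$ let $f_{j,S}$ be the market with support $S$ and tail $1/(s-c_j)$ at each $s\in S$. For $j<m$ put
\[
f_j^0=f_{j,S_j},\qquad S_j=\V\setminus\{u_r:J_r<j\}.
\]
Let $f_m^0$ be the average of $f_{m,\{1,4\}}$ and $f_{m,\{1,u_1',\dots,u_K',4\}}$. With $\gamma_r=\eps/(u_ru_r')$, note that
\[
\frac1{u_r-c}-\frac1{u_r'-c}=\gamma_r\Omega_r(c).
\]
For a small $\zeta>0$, chosen after $\eps$, obtain $f^*$ from $\sum_jf_j^0$ by moving the signed mass $\zeta\gamma_rb_r$ from $u_{r-1}'$ to $u_r$, for each $r$. Then $f^*>0$ and
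\begin{equation}\label{eq:fur}
f^*(u_r)=\gamma_r\Big(\sum_{j\le J_r}\Omega_r(c_j)+\zeta b_r\Big).
\end{equation}
The affine map in (i) is
\[
\pi_j=\tfrac13(1-c_j)(4-c_j)M_j(1),\qquad x_j=(\pi_j-1)/\zeta\quad(j\le m-2).
\]

\noindent\textbf{Step 4: $\Face$ maps into $P_\eps$.}
Suppose (a)--(d) hold, and let $z_j=e_j(4)$. By (a), $z_1=0$ and $B_j(u)=z_j(4-u)$ on $\V$. Then $E_j(1)=0$ gives $\pi_j=(z_{j+1}-z_j)(4-c_j)$, and so
\[
M_j(u)=\frac{\pi_j}{u-c_j}-\frac{\pi_j}{4-c_j}-\frac{E_j(u)}{u-c_j}.
\]
Now use $\mu_j(u_r)=M_j(u_r)-M_j(u_r')$ for $j\le J_r$, together with (a)--(d):
\[
f^*(u_r)=\gamma_r\sum_{j\le J_r}\pi_j\Omega_r(c_j)-\frac{E_{J_r}(u_r)}{u_r-c_{J_r}}+\mu_{J_r+1}(u_r).
\]
The second term vanishes unless $\bowtie_r$ is $\ge$, and the third vanishes unless $\bowtie_r$ is $\le$. Comparing with \eqref{eq:fur} gives $x\in P_\eps$.

\medskip\noindent\textbf{Step 5: the map is onto.}
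Let $x\in P_\eps$. Choose $x_{m-1},x_m$ so that
\begin{equation}\label{eq:two}
\sum_{j=1}^m\frac{x_j}{1-c_j}=\sum_{j=1}^m\frac{x_j}{4-c_j}=0 .
\end{equation}
The choice is unique, since $(4-c)/(1-c)$ is strictly increasing on $[0,1)$. Put $\pi_j=1+\zeta x_j$, and start with the markets $\pi_jf_j^0$ for $j<m$. Their total mass at $u_r$ falls short of $f^*(u_r)$ by
\[
s_r=\zeta\gamma_r\Big(b_r-\sum_{j\le J_r}\Omega_r(c_j)x_j\Big).
\]
Move the signed mass $s_r$ from $u_{r-1}'$ to $u_r$. Do this in market $J_r+1$ if $\bowtie_r$ is $\le$, where $s_r\ge0$, and in market $J_r$ if $\bowtie_r$ is $\ge$, where $s_r\le0$. This changes the tail only at $u_r$. Call the results $f_1,\dots,f_{m-1}$, and put $f_m=f^*-\sum_{j<m}f_j$. Then $f_m(u_r)=0$ for all $r$.

The set $P_\eps$ is bounded by Lemmas~\ref{lem:limit} and~\ref{lem:stable}. So $f_j=f_j^0+O(\zeta)$, uniformly in $x$. We claim that for small $\zeta$,
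\begin{equation}\label{eq:seg}
f_j\ge0,\qquad (u-c_j)F_j(u)\le\pi_j\ \text{ on $\V$, with equality at $1$ and $4$.}
\end{equation}
Conditions that are strict at $\zeta=0$ persist. For $j<m$, the others hold by construction and by the signs of the $s_r$. For $j=m$, the others are $f_m(u_r)=0$ and the two equalities, which follow from \eqref{eq:two}.

Build $f_j$ from its point mass at $4$ by attaching its other masses at level $j$, in decreasing order of value. By Lemma~\ref{lem:attach}, the capacity left at $u$ after step $u$ is $\pi_j-(u-c_j)F_j(u)$. By \eqref{eq:seg} this is nonnegative, and it is zero at $u=1$. So $f_j$ splits into extremal markets with top $4$, bottom $1$, and only level $j$. The resulting segmentation of $f^*$ satisfies (a), and it has $E_j(u)=\pi_j-(u-c_j)F_j(u)$. Conditions (b)--(d) hold by construction. Its profile lies in $\Face$ and maps to $x$. This proves (i).

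\medskip\noindent\textbf{Step 6: linear functions on $\Face$.}
Apply Step 1 to a vector $g'$ with $g'_m=0$, taking $\chi=0$, and mark the resulting objects with primes. They satisfy $\nu_j'=0$ wherever $\nu_j=0$, and $Y_j'=0$ wherever $Y_j=0$. On $\Face$, identity \eqref{eq:id} therefore reduces to
\[
\Phi_{g'}=\ip{y'}{f^*}+\sum_{j<m}\big(W_{j+1}'(4)-W_j'(4)\big)z_{j+1},\qquad
z_{j+1}=\sum_{l\le j}\frac{\pi_l}{4-c_l}.
\]
The map from $(g'_1,\dots,g'_{m-1})$ to these $m-1$ coefficients is the linear part of \eqref{eq:tie}, which is nonsingular. So every linear function of $\pi_1,\dots,\pi_{m-1}$ arises. This proves (ii).

On $\Face$ we have $\SSur=\sum_j\Pi(c_j)M_j(1)+\Pi(4)f^*(4)$. The sums
\[
\sum\nolimits_jM_j(1)=F^*(1)-f^*(4),\qquad \sum\nolimits_j(1-c_j)M_j(1)=3f^*(4)
\]
are constant there. Adding an affine function to $\Pi$ thus changes $\SSur$ only by a constant. On $[0,c_m]$, $\Pi$ differs by an affine function from $\tilde\Pi(c)=\sum_{l<m}g_l(c_l-c)^+$, which vanishes at $c_{m-1}$ and $c_m$. Hence
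\[
\SSur=\text{const}+3\zeta\sum_{j\le m-2}\frac{\tilde\Pi(c_j)}{(1-c_j)(4-c_j)}\,x_j .
\]
By \eqref{eq:ghat}, $\eps^{-2}\tilde\Pi(c_j)\to\frac3{\Gamma(4)}\sum_{l=2}^{m-1}(l-\hat c_j)^+$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Theorem~\ref{thm:polytope} reduces the problem to linear feasibility. Conversely, take a system of $q$ inequalities in $\xi\in\R^d$. We may assume that it has integer data and that $d\ge2$.

\textbf{Making the system stable.} Let $T$ be the sum of the absolute values of its data, and let $H=(T+2)^{d+1}$. By Cramer's rule, a feasible system has a solution with all $|\xi_s|\le H$. Append these bounds to get $A\xi\le b'$, with $I=q+2d$ rows. If this is infeasible, the least $z$ for which $A\xi\le b'+z\mathbf 1$ is feasible is positive and attained at a vertex. By Cramer's rule again, $z\ge1/H$. With $b=b'+\mathbf 1/(2H)$, the system $A\xi\le b$ is therefore stable, and it is feasible exactly when the input is.

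\textbf{A polynomial system.} Write $A=(a_{is})$. For $s\in[d]$, $i\in[I]$ and small $\eta>0$, put
\[
\bar t_s=\frac13+\frac{s}{6(d+1)},\qquad t_{is}=\bar t_s+\eta a_{is}.
\]
Let $k_0=2d$ and $k_1=\dots=k_I=d-1$, and write $\bar p_i=p_0+\dots+p_i$. Impose $p_0(\bar t_s)=0$ for all $s\in[d]$. For each $i\in[I]$, impose
\[
\bar p_i(t_{is})=0\quad(s<d),\qquad
\bar p_i(t_{id})\le\eta\,b_i\prod_{s<d}(t_{id}-t_{is}).
\]
By Hermite interpolation for $p_0$, and then Lagrange interpolation for $p_1,p_2,\dots$, the equations are independent. Their solution space has the coordinates
\[
\xi_s=p_0'(\bar t_s)\Big/\prod_{s'\ne s}(\bar t_s-\bar t_{s'})\qquad(s\in[d]).
\]
On this space the $i$th inequality says $\eta^{-1}\bar p_i[t_{i1},\dots,t_{id}]\le b_i$. The polynomial $\bar p_i-p_0$ has degree at most $d-2$, so it contributes nothing to this divided difference. The left side therefore equals
\[
\sum_{s=1}^d\frac{\eta^{-1}p_0(\bar t_s+\eta a_{is})}{\prod_{s'\ne s}(t_{is}-t_{is'})}\ \longrightarrow\ \sum_{s=1}^da_{is}\xi_s\qquad(\eta\to0).
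\]
By Lemma~\ref{lem:stable}, for small $\eta$ the polynomial system is stable, and it is feasible exactly when the input is. By Lemmas~\ref{lem:limit} and~\ref{lem:stable}, the same holds for $P_\eps$ when $\eps$ is small. By Proposition~\ref{prop:embed}(i) and Lemma~\ref{lem:profile}, the input is feasible exactly when some outcome has $\BS+\kappa\SSur\le\theta$. The instance has $m=2d+I(d-1)+2$ and $n=2d(I+1)+2$.

\textbf{Choosing the small parameters.} We choose $\eta$, then $\eps$, then $\zeta$. At each stage, the requirements are decided by the signs of finitely many rational functions of the new parameter. These functions are of three kinds:
\begin{itemize}
\item minors of the augmented constraint matrices, whose signs determine feasibility and stability by Cramer's rule and the theorems of the alternative;
\item the determinant of \eqref{eq:tie}, and the quantities required to be positive for the ranges and ordering of the points and in Steps 2 and 3;
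\item the conditions \eqref{eq:seg} at the vertices of $P_\eps$, which suffice because these conditions are affine in $x$.
\end{itemize}
Let $Z$ be twice the product of the absolute values of all nonzero numerators and denominators of the data fixed before this stage. Each function above is built from those data by a bounded number of rounds of sums, products, quotients and determinants of polynomial size. It is therefore a ratio of integer polynomials with coefficients at most $Z^Q$ in absolute value, where $Q$ is a fixed polynomial in $d+q$. A nonzero polynomial of this kind has no root in $(0,1/(2Z^Q)]$, because its lowest nonzero term dominates there.

The requirements hold for all sufficiently small values of the parameter, so they hold at $1/(2Z^Q)$. We use this value, and the functions themselves are never computed. There are three stages, so the reduction takes $\mathrm{poly}(d+q)$ arithmetic operations on numbers of polynomial length. It is thus strongly polynomial.

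The reduction uses a bounded number of rounds of sorting, iterated sums and products, and solving linear equations. All of these are in $\mathsf{NC}$. Feasibility of linear inequalities is $\mathsf P$-complete \citep{GHR}, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\textbf{The sawtooth polytope.} Consider the system in $\xi_0,\dots,\xi_d$ given by
\begin{equation}\label{eq:saw}
\xi_k\pm\xi_{k-1}\ge-2^{-k}\quad(k\in[d]),\qquad\xi_d\le2^{-d}.
\end{equation}
It is stable: zero is a strict solution, and the homogeneous system says $|\xi_{k-1}|\le\xi_k$ and $\xi_d\le0$. Put
\[
L(\xi)=4^{-d}+\sum_{k=1}^d\big(2^{1-k}\xi_k+4^{-k}\big).
\]
Every solution has $\xi_{k-1}^2\le(\xi_k+2^{-k})^2$ and $\xi_d^2\le4^{-d}$. Summing gives $L(\xi)\ge\xi_0^2$.

Let $\mathcal Z=2^{1-d}\mathbb Z\cap[-1,1]$, a set of $2^d+1$ points. For $z\in\mathcal Z$, put $\xi_0=z$ and $\xi_k=|\xi_{k-1}|-2^{-k}$. Then $|\xi_k|\le2^{-k}$ for all $k$, and $\xi_{d-1}\in\{0,\pm2^{1-d}\}$. So $\xi_d=\pm2^{-d}$, and this solution has $L(\xi)=z^2$. Since $L-2z\xi_0\ge(\xi_0-z)^2-z^2$, every minimizer of $L-2z\xi_0$ has $\xi_0=z$.

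\textbf{A polynomial system.} Use one polynomial of degree at most $d$, written as
\[
p_0(2/5+s)=\sum_{l=0}^d\eta^{l^2}\xi_l\,s^{d-l}.
\]
At $s=\pm\eta^{2k-1}$,
\[
\frac{p_0(2/5+s)}{\eta^{k^2}s^{d-k}}=\sum_{l=0}^d(\pm1)^{k-l}\eta^{(l-k)(l-k+1)}\xi_l\ \longrightarrow\ \xi_k\pm\xi_{k-1}\qquad(\eta\to0).
\]
Also $p_0(2/5)=\eta^{d^2}\xi_d$. So $K=2d+1$ tests give a system that converges to \eqref{eq:saw}. Apply Proposition~\ref{prop:embed} with $\kappa=1$. The instance has $m=d+3$ and $n=4d+4$. Through Lemma~\ref{lem:limit}, we use $\xi$ as coordinates on $P_\eps$.

\textbf{The seller surplus measures $\xi_0$.} Regard $\sigma_j$ as a function of $\hat c_j$. By \eqref{eq:newton},
\[
\eps^d\sum_{j=1}^{d+1}\sigma_jx_j=\sum_{s=0}^d\eps^{d-s}\,\sigma[\hat c_1,\dots,\hat c_{s+1}]\,\tilde x_s .
\]
As $\eps\to0$, only the term with $\tilde x_d=\xi_0/(d+1)$ can survive. By Proposition~\ref{prop:embed}(iii), the limit of $\sigma$ agrees with the quadratic $(m-1-c)(m-c)/2$ at $c=2,\dots,d+1$, and is smaller than it by $1$ at $c=0$. Since $d\ge3$, its divided difference of order $d$ is nonzero. Hence there is a number $\omega\ne0$ such that $\omega\SSur$ equals, on $\Face$ and up to a constant, a linear function $X(\xi)$ that tends to $\xi_0$ as $\eps\to0$.

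By Lemma~\ref{lem:stable}, we can now fix a small $\eta$, and then a small $\eps$, such that for each $z\in\mathcal Z$ all minimizers of $L-2zX$ on $P_\eps$ satisfy $|X-z|<2^{-d}$. Let $\Face_z\subseteq\Face$ be the preimage of this set of minimizers. The ranges of $\SSur$ on the sets $\Face_z$ are pairwise disjoint compact intervals.

\textbf{Perturbing the cost distribution.} By Proposition~\ref{prop:embed}(ii), choose $g'$ with $\Phi_{g'}=L+\text{const}$ on $\Face$. Let $g^\delta=g+\delta g'$, which is positive for small $\delta>0$. This is the cost distribution of the final instance. The polytope $\Prof$ is unchanged. Using subscripts to show the cost distribution, we have on $\Prof$
\[
\BS^-_{g^\delta}+(1-2z\omega\delta)\,\SSur_{g^\delta}
=\Phi_g+\delta\big(\Phi_{g'}-2z\omega\,\SSur_g\big)+O(\delta^2).
\]
The polytope $\Prof$ has finitely many vertices. So for small $\delta$, every minimizer of this objective minimizes $\Phi_g$ and, subject to that, the coefficient of $\delta$. In other words, it lies in $\Face_z$. The ranges of $\SSur_{g^\delta}$ on the sets $\Face_z$ are still disjoint for small $\delta$.

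By Lemma~\ref{lem:profile}, the $2^d+1$ objectives $\BS+(1-2z\omega\delta)\SSur$, $z\in\mathcal Z$, are thus minimized on pairwise disjoint faces of $\Reg$. Each of these faces lies on the lower boundary and contains a vertex.
\end{proof}

\end{document}
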